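\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{open}{Open problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[2]{\smallskip\noindent\emph{\underline{Step #1:} #2}}

\title{\textsc{The cut locus of the Poisson roads random metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the cut locus of a typical point in Kendall's Poisson roads random metric.
In the plane, it is a dense tree, the degree of a point is its number of geodesics to the root, and every branch has Euclidean Hausdorff dimension strictly greater than $1$.
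This solves the open problem of Blanc, Curien and Kahn.
In $\R^d$, the cut locus has dimension strictly greater than $d-1$, and the points with at least $d+1$ geodesics are dense.
The method also applies to Liouville quantum gravity, where it shows that the branches of the cut locus and the boundaries of filled metric balls have Euclidean dimension strictly greater than $1$.
\end{abstract}

\section*{Introduction and main results}

\paragraph{Cut loci in random geometry.}
The \textbf{cut locus} of a rooted geodesic space is the set of points joined to the root by at least two geodesics.
On an analytic sphere, its closure is a finite tree \cite{myers}.
In the Brownian sphere, Le Gall \cite{legall} identified it with the skeleton of the random tree from which the space is built.
Much less is known for random metrics that have no such encoding.
In Liouville quantum gravity (\textsc{Lqg}), Gwynne \cite{gwynne} proved that the cut locus is dense and contains non-trivial connected sets, and Calegari and Gwynne \cite{cg} recently constructed the dual of the geodesic tree rooted at infinity.
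Bhatia, Gwynne and Harper \cite{bgh} bounded from below the dimension of geodesic stars in a class of planar metrics that includes \textsc{Lqg} and the model studied here.
These works do not decide whether the branches of the cut locus are fractal curves.

\paragraph{Kendall's Poisson roads random metric.}
Fix $d\geq2$ and $\beta>d$, and let $\mu$ be the isometry-invariant measure on the lines of $\R^d$.
Let $\Pi$ be a Poisson process of \textbf{roads} $(\ell,v)$ with intensity proportional to $\mu\otimes v^{-\beta}\mathrm{d}v$.
One may drive along the line $\ell$ at speed $v$, and $T(x,y)$ is the least driving time from $x$ to $y$.
This model was proposed by Aldous \cite{aldous}, constructed by Kendall \cite{kendall}, and studied further in \cite{kahn,blanc}.
Blanc, Curien and Kahn \cite{bck} described its geodesics in the plane, and showed in particular that they are polygonal away from their endpoints.

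Let $\C^{(k)}$ be the set of points joined to $0$ by at least $k$ geodesics, so that $\C=\C^{(2)}$ is the cut locus.
For $d=2$, Open problem 1 of \cite{bck} asks for a proof that $\C$ is dense, path-connected, free of cycles, and of dimension at least $1+\varepsilon$.
Section 6 of that paper also predicts the degrees of the points of $\C$, and that each branch of $\C$ is fractal.
We prove all these statements.
Throughout, $\dim$ is the Hausdorff dimension for the Euclidean metric, and a \textbf{continuum} is a compact connected set with more than one point.

\begin{thm}[The cut locus is a tree]\label{thm:tree}
Let $d=2$.
Almost surely, the set $\C$ is dense, and any two of its points are joined by a unique arc in $\C$.
For every $x\in\C$, the number of connected components of $\C\setminus\{x\}$ equals the number of geodesics from $0$ to $x$.
The points for which this number is at least $3$ form a countable dense set.
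\end{thm}

The closest earlier result is that of \cite{cg}, whose authors suggest that their criterion may apply to Poisson roads.
Our proof is different: we find the arc between two points by lifting geodesics to the double cover of the plane branched at these points.

\paragraph{The branches are fractal.}
Although the geodesic tree is made of line segments, no part of its dual is rectifiable.

\begin{thm}[Dimension of the branches]\label{thm:branches}
Let $d=2$.
There exists $\delta=\delta(\beta)>0$ such that almost surely, every continuum $K\subset\C$ satisfies
\[1+\delta\leq\dim K\leq\dim\C\leq1+\frac{1}{\beta-1}.\]
\end{thm}

In particular, the dimension of $\C$ depends on $\beta$, since it exceeds $1$ and tends to $1$ as $\beta\to\infty$.
The usual route to such a lower bound, suggested in \cite{bck}, is the criterion of Aizenman and Burchard \cite{ab}.
It requires distant regions to block a curve almost independently.
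The obstruction here is that a single fast road can spoil the blocking events all along a line, at all small scales.
We confine this effect to a random set $\E$ of dimension close to $1$.
Then we show, by varying the speed of one road, that the cut locus meets $\E$ in a set of dimension less than $1$, which a continuum can afford to lose.

\paragraph{Higher dimensions.}
For a generic Riemannian metric, one expects the points with $k$ geodesics to form a set of dimension $d+1-k$.
For Poisson roads, all these strata are present in every open set, and those of dimension at least $2$ are strictly larger than in the smooth case.

\begin{thm}[Strata of the cut locus]\label{thm:strata}
Let $d\geq2$.
There exists $\delta=\delta(d,\beta)>0$ such that almost surely, for every non-empty open set $O$, the set $O\cap\C^{(d+1)}$ is non-empty, the set $O\cap\C^{(d)}$ contains a continuum, and
\[\dim\left(O\cap\C^{(k)}\right)\geq d+1-k+\delta\quad\text{for all $2\leq k\leq d-1$.}\]
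\end{thm}

Together with Theorem \ref{thm:branches}, this gives $\dim\C>d-1$ in every dimension.

\paragraph{Liouville quantum gravity.}
Fan and Goswami \cite{fg} proved that \textsc{Lqg} geodesics have Euclidean dimension greater than $1$.
The same is proved in \cite{bgh} for the set of $2$-stars and for the metric net.
Our method reaches the individual curves inside these last two sets.

\begin{thm}[Fractal interfaces in \textsc{Lqg}]\label{thm:lqg}
Consider the \textsc{Lqg} metric of a whole-plane Gaussian free field, with parameter in $]0,2[$.
The conclusions of Theorem \ref{thm:tree} hold for it.
Moreover, there exists $\delta>0$ such that almost surely:
\begin{itemize}
\item every continuum in the cut locus of $0$ has dimension at least $1+\delta$;
\item for every closed metric ball of positive radius, and every connected component $U$ of its complement, we have $\dim\partial U\geq1+\delta$.
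\end{itemize}
\end{thm}

Our constants $\delta$ are not explicit, and we leave the following questions open.

\begin{open}
For Poisson roads, compute $\dim\C$, and decide whether $\dim\C^{(d)}>1$ when $d\geq3$.
For $d=2$, decide whether $\C^{(4)}$ is empty.
\end{open}

\section{Reminders on the Poisson roads random metric}

We write $B(x,r)$ for open Euclidean balls, and set
\[\kappa=\frac{d-1}{\beta-1},\qquad\chi=1-\kappa,\qquad f=T(0,\cdot).\]
The intensity $\nu$ of $\Pi$ is normalised so that
\begin{equation}\label{eq:nu}
\nu\{(\ell,v):\text{$\ell$ meets $B(x,r)$ and $v>v_0$}\}=r^{d-1}\cdot v_0^{-(\beta-1)}.
\end{equation}
The law of $\Pi$ is invariant under isometries, and under multiplying lengths by $r$ and speeds by $r^\kappa$.
The lines that meet two balls of radius $r$ with centres at distance $R\geq r$ have $\mu$-measure comparable to $(r^2/R)^{d-1}$.
Let $V(x)$ be the largest speed of a road through $x$, or $0$ if there is none.
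We use the following almost sure properties.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \cite{kendall,kahn,blanc}.
The distance $T(x,y)$ is the minimum of $\int_\gamma\mathrm{d}s/V$ over rectifiable paths $\gamma$ from $x$ to $y$, and the minimisers, parametrised by driving time, are the geodesics.
The metric $T$ induces the Euclidean topology, and its closed balls are compact.
For each $\chi'<\chi$, the ratio $T(x,y)/|x-y|^{\chi'}$ is bounded on bounded sets.
\item\label{F2} \cite[Lemma 2]{bck}.
No point of $\C$ is an interior point of a geodesic issued from $0$.
Hence two distinct geodesics from $0$ to $y$ agree up to some time, and are then disjoint until they reach $y$.
\item\label{F3} \cite[Proposition 1]{bck}.
There exist $r\in{]0,1[}$ and $z\notin B(0,r)$ such that every geodesic from $B(0,r)$ to the complement of $\overline B(0,1)$ passes through $z$.
\item\label{F4} \cite[Proposition 2]{bck}.
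There is an integer $m$ with the following property.
For all $y\in\R^d$ and $R>0$, there exist $r>0$ and at most $m$ points of $\overline B(y,R)\setminus B(y,r)$ such that every geodesic from $B(y,r)$ to the complement of $\overline B(y,R)$ contains one of them.
\item\label{F5} \cite[Theorem 1 and Proposition 6]{bck}.
For $d=2$, any compact part of a geodesic that avoids its endpoints consists of finitely many segments of roads.
No road contains $0$, and no three roads are concurrent.
The set $\C^{(3)}$ is countable.
\end{enumerate}

\begin{lem}\label{lem:basic}
Almost surely, the following holds.
\begin{enumerate}[label=(\alph*)]
\item Every point is joined to $0$ by finitely many geodesics.
\item For $0<t'<t$, the geodesics issued from $0$ with duration at least $t$ occupy finitely many positions at time $t'$.
\item For every $t>0$, all sufficiently long geodesics issued from $0$ agree up to time $t$.
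\end{enumerate}
\end{lem}
\begin{proof}
Item (a) follows from \ref{F2} and \ref{F4}.
For (b), apply \ref{F4} at each point $y$ of the compact set $\{f=t\}$, with $R$ so small that $f>t'$ on $\overline B(y,R)$.
Then extract a finite cover by the balls $B(y,r)$, and use \ref{F2}.

For (c), note that \ref{F3} holds for a given $r$ with probability tending to $1$ as $r\to0$.
By scaling, almost surely, for every $R$ there is a point outside $B(0,R)$ that lies on all sufficiently long geodesics issued from $0$.
Take $R$ such that $\{f\leq t\}\subset B(0,R)$, and use \ref{F2}.
\end{proof}

\section{Traps}\label{sec:traps}

In this section, we construct obstacles for the cut locus.
Given a small constant $a>0$, we say that there is a \textbf{trap} of radius $\rho$ at $z$ if there exist a Euclidean sphere $S\subset B(z,2\rho)$ surrounding the \textbf{core} $B(z,a\rho)$, and a point $q$ outside the core, such that:
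\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} every geodesic from the core to $S$ passes through $q$;
\item\label{T2} the $T$-distance from the core to $S$ is greater than $\diam_TS$.
\end{enumerate}
Given $w>0$, we say that the scale $r$ is \textbf{screened} at $x$ if for every unit vector $e$, there exists $t\in[r,2r]$ such that $B(x+te,wr)$ lies in the core of a trap of radius at most $r$.

\begin{prop}\label{prop:screen}
There exist constants $a,w,\eta>0$ and a random set $\E\subset\R^d$ such that almost surely:
\begin{enumerate}
\item we have $\dim\E\leq1+\chi/2$;
\item for every $x\notin\E$, the integers $j\geq0$ such that $2^{-j}$ is screened at $x$ have lower density at least $\eta/4$;
\item adding a road $(\ell,v)$ to $\Pi$ does not change $\E\setminus\ell$.
\end{enumerate}
\end{prop}

\subsection{Building one trap}

The design of our traps, with a ring road and an off-centre junction, goes back to Aldous \cite{aldous} and Kendall \cite{kendall}; see \cite[Lemma 5]{bck}.
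We need a version that uses only roads transversal to a given direction, and that tolerates arbitrary slow roads in that direction.

\begin{lem}\label{lem:trap}
For each $\lambda\geq1$, there exist $a,\theta,p>0$ with the following property.
Let $e$ be a unit vector, and let $\mathcal A$ be a Borel set of lines meeting $B(0,3)$, which contains all such lines that make an angle at least $\theta$ with $e$.
Then there is an event $G$, determined by the roads carried by $\mathcal A$, with $\mathbb P(G)\geq p$, such that the following holds.
If $G$ occurs and all the other roads meeting $B(0,3)$ have speed at most $\lambda$, then there is a trap of radius $1$ at $0$.
\end{lem}
\begin{proof}
Let $\theta_0$ and $\omega$ be given by Lemma \ref{lem:regular} in the appendix.
Set $u=100\lambda$, and choose $a\leq10^{-3}$ such that $\omega(2a)\leq0.01/u$.
Fix a unit vector $e'\perp e$, and set
\[c=-e'/2,\qquad S=\partial B(c,1),\qquad H=\overline B(c,1-a).\]
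Choose a finite $a$-dense subset of $S$, no two points of which differ by a multiple of $e$.
Join two of these points by an edge if they are within distance $3a$.
The resulting graph is connected, and the lines that carry its edges miss $H$.
Let $J$ be its number of edges, and choose $a'\leq a$ and $v_1>1$ such that $J(2\omega(a')+1/v_1)\leq0.01/u$.
Finally, take $\theta\leq\min(\theta_0,\pi/4)$ smaller than the angles between $e$ and the edges.
We let $G$ be the intersection of three events.
\begin{itemize}
\item $\mathsf{Regular}$ is the event of Lemma \ref{lem:regular}.
\item $\mathsf{Ring}$: for each edge, some road of speed at least $v_1$ passes within $a'$ of both endpoints, misses $H$, and makes an angle at least $\theta$ with $e$.
\item $\mathsf{Junction}$: exactly one road carried by $\mathcal A$ meets $H$ and has speed greater than $\lambda$.
Its speed is in $[u,2u]$, and its line $\ell_0$ meets $B(0,a)$ and $B(e'/2,a)$.
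\end{itemize}
These events depend on disjoint sets of roads, and their probabilities are bounded below uniformly in $\mathcal A$.

Assume that $G$ occurs and that the other roads meeting $B(0,3)$ have speed at most $\lambda$.
The first two events give $\diam_TS\leq0.03/u$.
Let $y\in B(0,a)$.
Speeds in $H$ are at most $2u$, so $T(y,S)\geq(1/2-2a)/(2u)\geq0.24/u$.
This proves \ref{T2}.

Driving along $\ell_0$ towards $e'/2\in S$ shows that $T(y,y')\leq0.56/u$ for all $y'\in S$.
Consider a geodesic from $y$ to $S$, stopped when it first hits $\partial H$.
Its Euclidean length is between $0.49$ and $1.12$, of which at most $0.56\lambda/u<0.006$ is off $\ell_0$.
Since $\ell_0$ is the fastest road in the convex set $H$, the geodesic follows $\ell_0$ between its first visit $x_1$ and its last visit $x_2$ to this line.
We have $|x_1|\leq0.01$ and $|x_2|\leq1.13$, and $x_2$ is within $0.006$ of $\partial H$.
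By the position of $\ell_0$, the point $x_2$ is within $0.01$ of some $se'$, with $|s|\leq1.15$ and $|s+1/2|\geq0.98$.
This forces $s\geq0.48$.
Thus the geodesic contains the point $q\in\ell_0$ such that $\langle q,e'\rangle=1/4$, which proves \ref{T1}.
\end{proof}

\subsection{Traps at many scales}

\begin{proof}[Proof of Proposition \ref{prop:screen}]
Set $\rho_k=2^{-k}$ and $\eta=\chi/(4d)$, and fix an integer $M$ such that $(M-4d)\eta\geq12(d+2)$.
We will choose $\lambda$, which determines the constants $a,\theta,p$ of Lemma \ref{lem:trap}, and then a large integer $n$.

\step{1}{The exceptional set.}
Say that $k\geq1$ is \textbf{busy} at $x$ if some road of speed greater than $\lambda\rho_k^\kappa$ meets $B(x,200M\rho_k)$.
Let $\E$ be the set of points at which the non-busy integers have lower density less than $\eta$.
A road that avoids $x$ makes only finitely many integers busy at $x$, so item 3 holds.

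Fix $x$.
For each road, count the integers $k\leq N$ such that its speed exceeds $\lambda\rho_k^\kappa$ and it meets $B(x,400M\rho_k)$.
Let $X_N(x)$ be the sum of these counts over $\Pi$.
The integers counted for a given road form an interval.
By \eqref{eq:nu}, the roads for which this interval contains both $k$ and $k+j-1$ have $\nu$-measure
\[(400M)^{d-1}\cdot\lambda^{-(\beta-1)}\cdot2^{-(d-1)(j-1)}.\]
With $s=(d-1)(1-\eta)$, the exponential formula for Poisson processes gives
\[\mathbb E\left[2^{sX_N(x)}\right]\leq\exp\left[N(400M)^{d-1}\lambda^{-(\beta-1)}\sum_{j\geq1}2^{sj-(d-1)(j-1)}\right].\]
The series converges, so we can fix $\lambda\geq1$ such that this is at most $2^{\eta N}$.
Then
\[\mathbb P\big(X_N(x)\geq(1-\eta)N\big)\leq2^{-((d-1)(1-2\eta)-\eta)N}.\]
In a bounded region, take a $\rho_N$-dense grid with $O(2^{dN})$ points.
For infinitely many $N$, a given point of $\E$ is within $\rho_N$ of a grid point $x$ with $X_N(x)\geq(1-\eta)N$.
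The first moment method gives $\dim\E\leq1+(2d-1)\eta\leq1+\chi/2$.

\step{2}{One scale.}
Let $n=2^i$ be large.
Fix $x$ and $k$, and write $\rho=\rho_k$ and $r=n^4\rho$.
Call a road, or a line, \textbf{remote} if it misses $B(x,100M\rho)$.
For a unit vector $e$, consider the balls
\[B_j=B(z_j,3\rho),\qquad z_j=x+(r+jn^3\rho)e,\qquad1\leq j\leq n.\]
Let $\mathcal A_j$ be the set of remote lines that meet $B_j$ and none of the other balls.
For $n$ large, it contains every line that meets $B_j$ and makes an angle at least $\theta$ with $e$.
Let $G_j$ be the corresponding event of Lemma \ref{lem:trap}, rescaled to $B_j$.

Call a road \textbf{shared} if it is remote, has speed greater than $\lambda\rho^\kappa$, and meets at least two of the balls.
The events $G_1,\ldots,G_n$ and the process of shared roads are independent.
The expected number of shared roads is at most $Cn^2\cdot n^{-3(d-1)}\leq C/n$.
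Hence there are fewer than $M$ of them, except with probability $(C/n)^M$.

A line that meets $B_j$ and $B_{j'}$ with $j'-j\geq n/(4M)$ passes within $3\rho(1+16M)$ of $x$, by extrapolation, and so is not remote.
Thus a shared road meets at most $n/(4M)+1$ balls.
If there are fewer than $M$ shared roads, then at least $n/2$ balls meet none of them.
Say that $e$ \textbf{succeeds} if $G_j$ occurs for some ball $B_j$ that meets no shared road.
We have shown that $e$ succeeds except with probability $(C/n)^M+(1-p)^{n/2}$.

Fix an $a/(8n^4)$-dense set of $O(n^{4(d-1)})$ unit vectors, and let $F(x,k)$ be the event that one of them does not succeed.
We choose $n$ so large that
\begin{equation}\label{eq:F}
\mathbb P(F(x,k))\leq n^{4d-M}.
\end{equation}
Suppose that $F(x,k)$ does not occur, and let $x'$ be a point within $a\rho/4$ of $x$ at which $k$ is not busy.
Then all roads of speed greater than $\lambda\rho^\kappa$ are remote.
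By Lemma \ref{lem:trap}, each vector of our finite set yields a trap of radius $\rho$ at one of its points $z_j$.
It follows that $r$ is screened at $x'$, with $w=a/(2n^4)$.

\step{3}{Many scales.}
Set $b=4i+2\leq6i$.
The event $F(x,k)$ is determined by the roads that meet $B(x,\rho_{k-b})$ and miss $B(x,\rho_k)$.
These events are therefore independent as $k$ runs over a residue class modulo $b$.
If at least $\eta N/2$ of $F(x,1),\ldots,F(x,N)$ occur, then at least $\eta N/(2b)$ occur in one class.
By \eqref{eq:F} and the choice of $M$, this has probability at most
\[b\cdot2^{N/b+1}\cdot n^{-(M-4d)\eta N/(2b)}\leq2b\cdot2^{-(d+1)N}.\]
In a bounded region, take an $a\rho_N/4$-dense grid with $O(2^{dN})$ points.
By the Borel--Cantelli lemma, almost surely, for $N$ large, fewer than $\eta N/2$ of these events occur at each grid point.
If $x'\notin\E$, then for $N$ large, at least $3\eta N/4$ integers $k\leq N$ are not busy at $x'$.
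Applying Step 2 at the grid point nearest to $x'$, we find that $2^{4i-k}$ is screened at $x'$ for at least $\eta N/4$ of them.
\end{proof}

\section{Continua that avoid traps are fractal}

The next result is deterministic.
It is a variant of the theorems on wiggly sets of Bishop and Jones \cite{bj}, Aizenman and Burchard \cite{ab}, and Graczyk, Jones and Mihalache \cite{gjm}.
We give a direct proof of the form that we need.
Given a set $K$ and $w>0$, say that $r$ is \textbf{obstructed} at $x$ if for every unit vector $e$, there exists $t\in[r,2r]$ such that $B(x+te,wr)$ misses $K$.

\begin{prop}\label{prop:wiggly}
For all $w,\eta>0$, there exists $\delta>0$ with the following property.
Let $K\subset\R^d$ be a continuum.
Suppose that for all $x\in K$ outside a set of dimension less than $1$, the integers $j$ such that $2^{-j}$ is obstructed at $x$ have lower density at least $\eta$.
Then $\dim K\geq1+\delta$.
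\end{prop}
\begin{proof}
Fix $\tau\in{]0,10^{-3}]}$ and an integer $g$ such that $30(8\sqrt\tau+0.51^g)<w$.
Let $0<\varepsilon\leq\tau/2$.

\step{1}{Splitting a piece.}
A \textbf{piece} is a continuum $P\subset K$ with two distinct marked points $y,z$.
Its \textbf{chord} is $[y,z]$, and its size is $L=|y-z|$.
The \textbf{level} of a point $x$ is $\langle x-y,z-y\rangle/L$.
Given $s\in[L/40,39L/40]$, consider the closed sets
\[F_1=\{\text{level}\leq s-\varepsilon L\}\cap\overline B(y,0.99L),\qquad F_2=\{\text{level}\geq s+\varepsilon L\}\cap\overline B(z,0.99L).\]
Let $P_1$ be the component of $y$ in $P\cap F_1$.
As $P$ is compact and connected and leaves $F_1$, the set $P_1$ contains a point $y'\in\partial F_1$.
We mark $P_1$ with $y,y'$, and define $P_2$ and $z,z'$ in the same way.
These two \textbf{children} are at distance at least $2\varepsilon L$.
Their sizes satisfy $L_1\geq s-\varepsilon L$ and $L_2\geq L-s-\varepsilon L$.
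In particular, both belong to $[L/41,0.99L]$, and $L_1+L_2\geq(1-2\varepsilon)L$.

Call $P$ \textbf{rich} if some choice of $s,y',z'$ gives $L_1+L_2\geq(1+\tau)L$, and in that case make such a choice.
Otherwise, call $P$ \textbf{poor}, and split it with $s=L/2$.

If $P$ is poor, then for every admissible $s$ we have $L_1\leq s+(\tau+\varepsilon)L<0.99L$.
So $y'$ has level $s-\varepsilon L$, and by Pythagoras' theorem it is within $2\sqrt\tau L$ of the chord.
The same argument applies to $z'$.
Hence a poor piece has two properties.
\begin{enumerate}[label=(\roman*)]
\item Each point of its chord with level in $[L/40,39L/40]$ is within $3\sqrt\tau L$ of $K$.
\item Its children have sizes in $[0.49L,0.51L]$, and their chords lie within $2\sqrt\tau L$ of its chord.
\end{enumerate}

\step{2}{Obstructed scales produce rich pieces.}
Start from $K$, with any two marked points, and split repeatedly.
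Let $x$ be a point of the limiting Cantor set.
Let $P^0\supset P^1\supset\cdots$ be the pieces that contain it, with sizes $L^0>L^1>\cdots$.
For a dyadic $r\leq L^0/10$, let $n=n(r)$ be the last index such that $L^n\geq10r$.
We claim that if $P^n,\ldots,P^{n+g}$ are all poor, then $r$ is not obstructed at $x$.

Indeed, (ii) gives $L^n\leq30r$.
The point $x$ is within $L^{n+g}$ of a marked point of $P^{n+g}$.
By (ii) again, it is within $(5\sqrt\tau+0.51^g)L^n$ of some point $\bar x$ of the chord of $P^n$.
Let $e$ be the direction from $\bar x$ to the farther end of this chord.
For every $t\in[r,2r]$, property (i) applies to $\bar x+te$.
So $K$ comes within $(8\sqrt\tau+0.51^g)L^n<wr$ of $x+te$, which proves the claim.

Each index equals $n(r)$ for at most $6$ dyadic values of $r$.
Let $R_N$ be the number of rich pieces among $P^0,\ldots,P^{N-1}$.
If $x$ is not exceptional, the claim yields
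\begin{equation}\label{eq:rich}
R_N\geq\frac{\eta-o(1)}{6(g+1)}\cdot\log_2\frac{1}{L^N}\quad\text{as $N\to\infty$.}
\end{equation}

\step{3}{A Frostman measure.}
Define a probability measure $\mathfrak m$ on the Cantor set by sharing the mass of each piece between its children in proportion to their sizes.
The ball $B(x,\varepsilon L^N)$ meets no piece of generation $N$ other than $P^N$.
Since $N\leq100\ln(L^0/L^N)$, we obtain
\[\mathfrak m\big(B(x,\varepsilon L^N)\big)\leq\frac{L^N}{L^0}(1-2\varepsilon)^{-N}(1+\tau)^{-R_N}\leq\left(\frac{L^N}{L^0}\right)^{1-300\varepsilon}(1+\tau)^{-R_N}.\]
Successive sizes have bounded ratio, so the lower local dimension of $\mathfrak m$ is everywhere at least $1-300\varepsilon$.
For $\varepsilon$ small, the exceptional set is therefore $\mathfrak m$-negligible.
At the other points, \eqref{eq:rich} improves the bound to $1-300\varepsilon+\delta$, where $\delta=\eta\log_2(1+\tau)/(6(g+1))$.
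We conclude by the mass distribution principle, letting $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop:continua}
There exists $\delta>0$ such that almost surely, every continuum $K\subset\C$ with $\dim(K\cap\E)<1$ satisfies $\dim K\geq1+\delta$.
\end{prop}
\begin{proof}
Let $\C_j$ be the set of points joined to $0$ by two geodesics $\gamma,\gamma'$ with $\max_t|\gamma(t)-\gamma'(t)|\geq1/j$.
These sets are closed, by the Arzel\`a--Ascoli theorem, and their union is $\C$.
By Baire's theorem, one of them contains a relatively open part of $K$, hence a continuum in $K$.
So we may assume that $K\subset\C_j$.

Consider a trap of radius $\rho<1/(4j)$ at $z$, with $0\notin B(z,2\rho)$.
By \ref{T1}, two geodesics from a point of its core to $0$ both reach $q$ before leaving $B(z,2\rho)$.
By \ref{F2}, they agree from then on.
Thus the core misses $\C_j$.
Since $0\notin K$, every sufficiently small scale that is screened at a point of $K$ is also obstructed there.
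It remains to combine Propositions \ref{prop:screen} and \ref{prop:wiggly}.
\end{proof}

\section{Points with several geodesics}

In this section, we prove Theorem \ref{thm:strata}.
Points with many geodesics come from degree theory, applied around a local maximum of $f$.
We use the continuation theorem of Leray and Schauder \cite{ls}, in the following form.
Let $\Omega$ be a bounded relatively open subset of $\R^{k-1}\times[s_1,s_2]$, and let $\varphi:\overline\Omega\to\R^{k-1}$ be continuous.
If $\varphi$ omits the value $u_*$ on the relative boundary of $\Omega$, and has non-zero degree at $u_*$ on one slice, then $\varphi^{-1}(u_*)$ contains a continuum that meets both extreme slices.

\begin{lem}\label{lem:degree}
Almost surely, every non-empty open set $O$ meets $\C^{(d+1)}$.
Moreover, for $2\leq k\leq d$, there is a non-empty open set of $y''\in\R^{d-k}$ for which $O\cap\C^{(k)}\cap(\R^k\times\{y''\})$ contains a continuum.
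\end{lem}
\begin{proof}
The set $\E$ has empty interior.
So, by Proposition \ref{prop:screen}, there is a trap of some radius $\rho$ at some point $y_0$, with $B(y_0,2\rho)\subset O\setminus\{0\}$.
By \ref{T2}, we have
\[f(y_0)\geq\min_Sf+T(y_0,S)>\max_Sf.\]
Choose $t$ strictly between $\max_Sf$ and $f(y_0)$, and let $U$ be the component of $y_0$ in $\{f>t\}$.
Then $\overline U$ lies inside $S$, and $f=t$ on $\partial U$.

Fix $\varepsilon>0$ such that $B(y_0,6\varepsilon)\subset U$.
Take $t'<t$ so close to $t$ that every geodesic $\gamma$ from $0$ to a point $y\in\partial U$ satisfies $|\gamma(t')-y|\leq\varepsilon$.
Let $Z$ be the set of positions at time $t'$ of the geodesics from $0$ to $\overline U$.
It is finite by Lemma \ref{lem:basic}(b).
For $z\in Z$, let $A_z$ be the set of points of $\overline U$ joined to $0$ by a geodesic through $z$.
These sets are closed and cover $\overline U$.
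A point that lies in $k$ of them belongs to $\C^{(k)}$.
For $y\in\overline U$, define
\[\psi_n(y)=\frac{\sum_z\phi_z(y)\,z}{\sum_z\phi_z(y)},\qquad\text{where}\quad\phi_z(y)=\max\big(0,1/n-\operatorname{dist}(y,A_z)\big).\]
We have $A_z\cap\partial U\subset\overline B(z,\varepsilon)$.
By compactness, for $n$ large, $|\psi_n(y)-y|\leq2\varepsilon$ on $\partial U$.

Choose $y_*\in B(y_0,\varepsilon)$ outside the convex hulls of all subsets of $Z$ with at most $d$ points.
The map $\psi_n$ has degree $1$ at $y_*$, so it takes this value at some $y_n$.
Then $y_n$ is within $1/n$ of at least $d+1$ of the sets $A_z$.
Any limit point of $(y_n)$ lies in $\C^{(d+1)}$.

Now let $2\leq k\leq d$.
Write points as $(u,s,y'')\in\R^{k-1}\times\R\times\R^{d-k}$, with $y_0=(u_0,s_0,y_0'')$, and let $\mathrm{pr}$ be the projection on the first factor.
Choose $u_*\in B(u_0,\varepsilon)$ outside the convex hulls of all subsets of $\mathrm{pr}(Z)$ with at most $k-1$ points.
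For $y''\in B(y_0'',\varepsilon)$, set
\[\Omega=\{(u,s):|s-s_0|\leq\varepsilon\text{ and }(u,s,y'')\in U\}.\]
The linear homotopy from $\mathrm{pr}\circ\psi_n$ to $\mathrm{pr}$ omits $u_*$ on the relative boundary of $\Omega$.
Otherwise, we would find a point of $\partial U$ with $|u-u_*|\leq2\varepsilon$, hence within $5\varepsilon$ of $y_0$.
The degree on the slice $s=s_0$ is thus $1$.
We obtain a continuum of diameter at least $2\varepsilon$ on which $\mathrm{pr}\circ\psi_n=u_*$.
Each of its points is within $1/n$ of at least $k$ of the sets $A_z$.
A subsequential Hausdorff limit as $n\to\infty$ is the required continuum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
The first two assertions are contained in Lemma \ref{lem:degree}.
For the last one, recall the slicing inequality \cite[Theorem 7.7]{mattila}: for any $A\subset\R^d$ and almost every $y''\in\R^{d-k}$,
\[\dim\big(A\cap(\R^k\times\{y''\})\big)\leq\max(0,\dim A-d+k).\]
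Since $k\leq d-1$, almost every slice of $\E$ has dimension at most $\chi/2<1$.
By Lemma \ref{lem:degree} and Proposition \ref{prop:continua}, the slices of $O\cap\C^{(k)}$ have dimension at least $1+\delta$ for a set of $y''$ of positive measure.
The slicing inequality with $A=O\cap\C^{(k)}$ concludes the proof.
\end{proof}

\section{The planar cut locus}

Throughout this section, we take $d=2$.

\subsection{The branches are fractal}

Slicing is no longer available to dispose of $\E$.
Instead, we show that requiring two geodesics to have the same duration costs $\chi$ in dimension.
Varying the speeds of roads to break ties is Kendall's approach to the uniqueness of geodesics \cite{kendall}, and we need a quantitative form of it.

\begin{prop}\label{prop:ties}
Almost surely, we have $\dim\C\leq2-\chi$ and $\dim(\C\cap\E)\leq1-\chi/2$.
\end{prop}

Since $2-\chi=1+1/(\beta-1)$, Theorem \ref{thm:branches} follows at once from Propositions \ref{prop:continua} and \ref{prop:ties}.
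We start with a consequence of the polygonal structure of geodesics.

\begin{lem}\label{lem:usage}
Almost surely, for every $y\in\C$, there is a road avoiding $y$ along which two geodesics from $0$ to $y$ travel different lengths.
\end{lem}
\begin{proof}
By \ref{F2}, the parts where two geodesics from $0$ to $y$ differ make up a Jordan curve.
This curve is not contained in the union of the roads through $y$, as there are at most two of them.
By \ref{F5}, some road $\ell$ avoiding $y$ thus carries a segment of one geodesic but not of the other.

The line $\ell$ avoids $0$ and $y$.
So, up to finitely many points, each geodesic meets it in finitely many segments, whose endpoints are intersections with other roads.
The difference of the two lengths is therefore a non-trivial integer combination of the abscissae of distinct intersection points on $\ell$.
The crossing point of a $\mu$-distributed line with $\ell$ has a diffuse distribution.
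By the multivariate Mecke formula \cite[Theorem 4.4]{lp}, almost surely, no such combination vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ties}]
Let $(A,s_0)$ be either $(\R^2,2)$ or $(\E,1+\chi/2)$, so that $\dim A\leq s_0$.
Fix a line $\ell$.
For $\sigma>0$, add the road $(\ell,1/\sigma)$ to $\Pi$, and let $f_\sigma$ be the new distance to $0$.
Let $K_\sigma$ be the set of points of $A\setminus\ell$ joined to $0$, in the new metric, by two geodesics that travel different lengths along $\ell$.
The set $A\setminus\ell$ does not depend on $\sigma$, by item 3 of Proposition \ref{prop:screen}.
By Lemma \ref{lem:usage} and the Mecke formula, it suffices to show that almost surely,
\[\dim K_\sigma\leq s_0-\chi\quad\text{for almost every $\sigma$.}\]

Fix a typical realisation of $\Pi$, and $\chi'<\chi$.
By countable stability, we may restrict attention to $y$ in a bounded set, to $\sigma\in[\sigma_1,\sigma_2]$ with $\sigma_1>0$, and to pairs of geodesics whose lengths along $\ell$ differ by at least some $b>0$.
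The constants below may depend on all these data.

The driving time of a path that travels a length $u$ along $\ell$ is an affine function of $\sigma$, with slope $u$.
Hence $\sigma\mapsto f_\sigma(y)$ is concave, non-decreasing, and takes values in $[0,f(y)]$.
For $0<h<\sigma_1/2$, set
\[\Delta_h(\sigma,y)=2f_\sigma(y)-f_{\sigma+h}(y)-f_{\sigma-h}(y)\geq0.\]
This quantity has three properties.
\begin{itemize}
\item If $y\in K_\sigma$, then $\Delta_h(\sigma,y)\geq bh$.
To see this, use the geodesic with the smaller length along $\ell$ as a competitor at $\sigma+h$, and the other one at $\sigma-h$.
\item We have $\int_{\sigma_1}^{\sigma_2}\Delta_h(\sigma,y)\,\mathrm{d}\sigma\leq\int_{\sigma_1}^{\sigma_1+h}(f_\sigma(y)-f_{\sigma-h}(y))\,\mathrm{d}\sigma\leq Ch^2$.
Indeed, the first integral telescopes, and by concavity the slope is at most $2f(y)/\sigma_1$ on $[\sigma_1/2,\infty[$.
\item We have $|\Delta_h(\sigma,y)-\Delta_h(\sigma,y')|\leq4T(y,y')\leq C|y-y'|^{\chi'}$, by \ref{F1}.
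\end{itemize}
Consider a small ball $B(y,r)$, and take $h=2Cr^{\chi'}/b$.
If $K_\sigma$ meets this ball, then $\Delta_h(\sigma,y)\geq bh/2$.
By Markov's inequality, this confines $\sigma$ to a set of Lebesgue measure at most $C'r^{\chi'}$.

Let $s>s_0$.
For each $n$, cover $A$ by balls with radii $r_i$ such that $\sum_ir_i^s\leq2^{-n}$.
The sum of $r_i^{s-\chi'}$ over the balls that meet $K_\sigma$ is bounded by a function of $\sigma$ whose integral is at most $C'2^{-n}$.
It therefore tends to $0$ for almost every $\sigma$, and then $\dim K_\sigma\leq s-\chi'$.
Let $s\downarrow s_0$ and $\chi'\uparrow\chi$ along sequences.
\end{proof}

\subsection{The cut locus is a tree}

Lemma \ref{lem:degree} shows that $\C^{(3)}$ is dense, and it is countable by \ref{F5}.
The rest of Theorem \ref{thm:tree} follows from the next statement, which is deterministic.

\begin{prop}\label{prop:tree}
Let $T$ be a geodesic metric on $\R^2$ that induces the Euclidean topology and has compact closed balls.
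Assume that \ref{F2} and items (a) and (c) of Lemma \ref{lem:basic} hold, and that $\C$ is dense.
Then any two points of $\C$ are joined by a unique arc in $\C$.
Moreover, for each $x\in\C$, the number of components of $\C\setminus\{x\}$ is the number of geodesics from $0$ to $x$.
\end{prop}

We use Schoenflies' converse to the Jordan curve theorem \cite[Chapter VI]{newman}.
Suppose that the complement of a compact subset $J$ of the sphere has exactly two components, and that every point of $J$ is the endpoint of a path that otherwise lies in the first component, and likewise for the second.
Then $J$ is a Jordan curve.

\begin{proof}
\step{1}{There are no cycles.}
Suppose that $\C$ contains a Jordan curve, which necessarily avoids $0$.
A geodesic from $0$ to the other side of this curve has an interior point in $\C$, contradicting \ref{F2}.
So there is at most one arc in $\C$ between two given points.

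\step{2}{Existence of arcs.}
Let $p\neq q\in\C$.
Identify $\R^2$ with the complex plane, and consider the double cover of the Riemann sphere
\[\pi(\zeta)=\frac{p-q\zeta^2}{1-\zeta^2}.\]
It is branched at $0$ and $\infty$, which lie over $p$ and $q$, and it maps $\pm1$ to $\infty$.
Fix a preimage $\zeta_0$ of the root.
By \ref{F2}, a geodesic issued from the root can meet $\{p,q\}$ only at its endpoint, so it has a unique lift issued from $\zeta_0$.

The cover has two sheets over the complement of a disc containing $p$ and $q$.
One contains $1$, and the other contains $-1$.
By Lemma \ref{lem:basic}(c), all sufficiently long geodesics agree until a time after which they stay outside this disc.
Their lifts thus end on the same sheet.
Up to replacing $\zeta_0$ with $-\zeta_0$, it is the sheet of $1$.

Let $A$ consist of the point $1$ and the endpoints of all lifted geodesics.
This set contains $0$ and $\infty$, contains a neighbourhood of $1$, and misses a neighbourhood of $-1$.
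It is closed by the Arzel\`a--Ascoli theorem, and $A\cup(-A)$ is the whole sphere.
Set
\[J=A\cap(-A)\qquad\text{and}\qquad U=A\setminus J.\]
The set $U$ is the complement of $-A$, so it is open.
By \ref{F2}, every lifted geodesic lies in $U$, except possibly for its endpoint.
It follows that $U$ is connected, and that every point of $J$ is accessible from $U$.
By symmetry, the same holds for $-U$.
Therefore $J$ is a Jordan curve.

The involution $\zeta\mapsto-\zeta$ preserves $J$ and fixes only $0$ and $\infty$.
So it exchanges the two arcs of $J$ between these points, and $\pi(J)$ is an arc from $p$ to $q$.
A point $y\notin\{p,q\}$ lies on this arc if and only if two geodesics from the root to $y$ have lifts with different endpoints.
In particular, $\pi(J)\subset\C$.

\step{3}{Degrees.}
Let $x\in\C$ be joined to $0$ by exactly $k$ geodesics, and let $\Gamma$ be their union.
By \ref{F2}, the graph $\Gamma$ is a finite tree with $k$ leaves glued at $x$, and $\Gamma\cap\C=\{x\}$.
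By Euler's formula, it has $k$ faces.
Each face meets the dense set $\C$, so $\C\setminus\{x\}$ has at least $k$ components.

Now let $p\neq q\in\C$ lie in the same face.
Every closed curve in $\Gamma$ has the same winding number around $p$ and $q$, so it lifts to a closed curve.
Hence the lifts of all geodesics to $x$ have the same endpoint, and the arc of Step 2 avoids $x$.
The part of $\C$ in each face is thus connected.
\end{proof}

\section{On Liouville quantum gravity}

Let $h$ be a whole-plane Gaussian free field.
In this section, $T$ denotes its \textsc{Lqg} metric \cite{gm}, and $\C$ the corresponding cut locus.
The metric $T$ is geodesic, induces the Euclidean topology, and has compact closed balls.
Its internal metric in an open set is determined by the restriction of $h$ to that set.
Adding a continuous function $\varphi$ to $h$ multiplies lengths locally by $e^{\xi\varphi}$, for some constant $\xi>0$.
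Up to a global factor, the law of $T$ is invariant under translations and scalings.

Property \ref{F2} is \cite[Lemma 1.6]{gwynne}, and \ref{F3} is \cite[Theorem 1.2]{gps}, which also places $z$ in the unit disc.
By \cite[Theorem 1.2]{gwynne}, every point has at most three geodesics to $0$, and $\C^{(3)}$ is countable and dense.
The proof of Lemma \ref{lem:basic}(c) applies without change.
So Proposition \ref{prop:tree} gives the first assertion of Theorem \ref{thm:lqg}.

\begin{proof}[Proof of the dimension bounds in Theorem \ref{thm:lqg}]
\step{1}{One trap.}
Let $S=\partial B(0,1)$.
Consider the event that the diameter of $S$ for the internal metric of $B(0,2)$ is less than both $T(S,\partial B(0,2))$ and $T(B(0,1/2),S)$.
It becomes likely after subtracting from $h$ a large multiple of a smooth bump function that equals $1$ near $S$ and is supported in $\{0.8<|z|<1.2\}$.
By the Cameron--Martin theorem, it has positive probability.
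On this event, the geodesics from the unit disc to $S$ stay in $B(0,2)$.

By \ref{F3}, property \ref{T1} holds with probability tending to $1$ as $a\to0$.
For $a$ small, the intersection $G$ of these two events thus has probability $p>0$.
It is determined by the restriction of $h$ to $B(0,3)$, modulo constants, and it produces a trap of radius $1$ at $0$.

\step{2}{One scale.}
Fix $x$, $r>0$ and a unit vector $e$.
For $n$ large, set $\rho=r/n^2$ and $z_j=x+(1+j/n)re$, for $1\leq j\leq n$.
Let $G_j$ be the event $G$ rescaled to $B(z_j,3\rho)$.
Given $h$ outside the disjoint discs $B(z_j,r/(2n))$, its restrictions to these discs are independent zero-boundary fields plus harmonic functions.
The oscillation of the $j$-th harmonic function on $B(z_j,4\rho)$ is at most $C/n$ times a variable with Gaussian tails.
So all these oscillations are at most $1$, except with probability $Cne^{-cn^2}$.

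For $n$ large, some harmonic function with oscillation at most $1$ must give $G_j$ a conditional probability at least $p/2$.
On $B(z_j,3\rho)$, any two such functions differ by a constant plus a function of bounded Dirichlet energy supported in $B(z_j,4\rho)$.
By the Cameron--Martin theorem and the Cauchy--Schwarz inequality, they all give $G_j$ a conditional probability at least $p'$, where $p'>0$ does not depend on $n$.

Fix an $a/(8n^2)$-dense set of $O(n^2)$ unit vectors.
Let $H(x,r)$ be the event that some $G_j$ occurs for each of these vectors.
Its complement has probability at most $Cn^2(ne^{-cn^2}+(1-p')^n)$, which tends to $0$.
On $H(x,r)$, the scale $r$ is screened at every point within $a\rho/4$ of $x$, with $w=a/(2n^2)$.

\step{3}{Many scales.}
The event $H(x,r)$ is determined by $h$ on $\{r/2<|z-x|<3r\}$, modulo constants.
For such events, \cite[Lemma 3.1]{gmlocal} states the following.
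If their probability is close enough to $1$, then at least half of $H(x,8^{-1}),\ldots,H(x,8^{-N})$ occur, except with probability $O(8^{-3N})$.
Fix $n$ accordingly, and apply the Borel--Cantelli lemma to grids of mesh $a8^{-N}/(4n^2)$.
Almost surely, at \emph{every} point, the screened dyadic scales have lower density at least $1/6$.
The proof of Proposition \ref{prop:continua} now applies with $\E=\emptyset$, and gives the bound for the cut locus.

Finally, let $U$ be a component of $\{T(o,\cdot)>s\}$, for some point $o$ and some $s>0$.
Its boundary is a continuum, because $U$ is a complementary component of a planar continuum \cite{newman}.
Suppose that $y\in\partial U$ lies in the core of a trap whose sphere $S$ has $o$ on its outside.
By \ref{T2},
\[s=T(o,y)\geq\min_ST(o,\cdot)+T(y,S)>\max_ST(o,\cdot).\]
So $U$ misses $S$, and therefore lies inside $S$.
This is impossible for small traps.
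Hence small screened scales are obstructed for $K=\partial U$, and Proposition \ref{prop:wiggly} applies.
\end{proof}

\section{Appendix}

We return to Poisson roads, and prove the estimate used in Lemma \ref{lem:trap}.
It adapts the chaining arguments of \cite{kendall,kahn} and \cite[Lemma 3]{bck} to roads with restricted directions.

\begin{lem}\label{lem:regular}
There exist $\theta_0>0$ and a non-decreasing function $\omega:{]0,\infty[}\to[0,\infty]$, tending to $0$ at $0$, with the following property.
For each unit vector $e$, there is an event of probability at least $1/2$ on which
\[T(x,y)\leq\omega(|x-y|)\quad\text{for all $x\neq y\in B(0,2)$.}\]
This event is determined by the roads of speed less than $1$ that meet $B(0,3)$ and make an angle at least $\theta_0$ with $e$.
\end{lem}
\begin{proof}
Fix $\chi'\in{]0,\chi[}$ and $\alpha<1/10$ such that $2\alpha^{\chi'}<1$, and set $r_n=\alpha^n$.
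Let $W_n$ be an $r_{n+1}/2$-dense subset of $B(0,5/2)$ with $O(\alpha^{-dn})$ points.
Take $z,z'\in W_n$ with $|z-z'|\leq2r_n$.
The lines that pass within $r_{n+1}/2$ of both points have measure at least $cr_n^{d-1}$.
Among them, those making an angle less than $\theta_0$ with $e$ have measure at most $C\theta_0^{d-1}r_n^{d-1}$.
Fix $\theta_0$ so small that they account for at most half of the total.

The probability that none of the remaining lines carries a road with speed in $[r_n^\kappa/n,1[$ is at most $\exp[-c'(n^{\beta-1}-1)]$.
As $\beta>2$, we can fix $n_0$ such that with probability at least $1/2$, such a road exists for every $n\geq n_0$ and every pair $z,z'$ as above.

On this event, let $m_n$ be the supremum of $T(x,y)$ over $x,y\in B(0,2+r_1+\cdots+r_n)$ with $|x-y|\leq r_n$.
Driving along the road attached to the points of $W_n$ nearest to $x$ and $y$ gives
\[m_n\leq2m_{n+1}+3nr_n^\chi\quad\text{for all $n\geq n_0$.}\]
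By \ref{F1}, we have $2^nm_n\to0$.
Iterating, we obtain $m_n\leq3\sum_{j\geq0}2^j(n+j)r_{n+j}^\chi$.
This bound is deterministic and tends to $0$ as $n\to\infty$.
\end{proof}

\end{document}
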